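\documentclass[aps,a4paper,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\def\half{\tfrac12}
\def\K{{\mathcal K}}
\def\E{{\mathcal E}}
\def\curl{\operatorname{curl}}
\begin{document}

\title{F-term strings also have a Bogomol'nyi limit in supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In minimal $N=1$ supergravity, F-term cosmic strings obey a
Bogomol'nyi bound which they cannot saturate. We show that one
holomorphic term in the K\"ahler potential removes the obstruction.
The bound is then attained, to all orders in Newton's constant, by
multi-string and semilocal solutions, although these break local
supersymmetry completely. We also prove a converse: every static,
asymptotically conical solution with $G\mu<5/28$ satisfies the
Bogomol'nyi equations. Neither rotational symmetry nor a product
metric is assumed. The same argument shows that all static D-term
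strings in this range are BPS states. Finally, the semilocal zero mode
of F-term strings survives exactly in the Bogomol'nyi limit, and we
compute the leading potential that lifts it in minimal supergravity.
\end{abstract}

\maketitle

\section{Introduction}

Supersymmetric hybrid inflation typically ends with the breaking of a
$U(1)$ gauge symmetry, and leaves behind cosmic strings. These are
called D-term or F-term strings according to the origin of the Higgs
potential \cite{DDT}. They are best understood in the Bogomol'nyi
limit, where the tension is fixed by topology and parallel strings
exert no static forces on each other.

Ach\'ucarro and Urrestilla \cite{AU} derived the Bogomol'nyi equations
of the F-term model in flat space. They showed that the solutions are
BPS states, preserving half of a hidden $N=2$ supersymmetry. Their
result concerns the minima of the energy in the absence of gravity,
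and they left open what becomes of the semilocal zero mode once the
model is coupled to supergravity.

The known results in supergravity are mostly negative. Half-BPS
strings exist in $N=2$ supergravity \cite{ACEVV}, but Dvali, Kallosh
and Van Proeyen \cite{DKP} found that in $N=1$ supergravity only
D-term strings preserve any supersymmetry. Burrage and Davis \cite{BD}
obtained gravitating Bogomol'nyi equations for F-term strings by
neglecting the supergravity corrections to the potential. The work
closest to ours is that of Davis and Rajamanoharan \cite{DR}, who kept
these corrections. Extending the spinorial method of \cite{CSV}, they
proved a Bogomol'nyi bound for the F-term model with minimal K\"ahler
potential and showed that it is not attained. To attain it they needed
a non-holomorphic gauge kinetic function, which is not allowed in
supergravity.

A second question is whether the Bogomol'nyi equations capture all
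static strings, including unstable ones. For the Abelian Higgs model
in flat space they do, by a theorem of Taubes \cite{Taubes} which was
extended to the semilocal model in \cite{GORS}. With gravity there is
an equivalence theorem due to Yang \cite{Yang92}, but all such results
known to us take the metric to be a product of the string worldsheet
and a transverse surface. That ansatz sets the transverse stresses to
zero from the outset. It does not follow from the field equations:
Christensen, Larsen and Verbin \cite{CLV} found numerically a second
branch of solutions at critical coupling, with a growing warp factor
and Melvin asymptotics.

In this paper we address both questions. Let $\kappa=8\pi G$, let
$\delta$ be the deficit angle, $\mu=\delta/\kappa$ the tension and $n$
the winding number. Consider $N=1$ supergravity with a neutral field
$\phi_0$, any number of pairs $\phi_\pm$ of charge $\pm e$, a constant
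gauge kinetic function, and
\begin{equation}
\K=|\phi_0|^2+|\phi_+-\bar\phi_-|^2,\qquad
W=\sqrt2\,e\,\phi_0\left(\phi_+\cdot\phi_--\half\eta^2\right).
\label{model}
\end{equation}
Our main result is the following.

\medskip\noindent
{\it In the model (\ref{model}), the bound $\mu\ge2\pi\eta^2|n|$ is
attained by exact solutions, with arbitrary positions and semilocal
moduli, whenever $\kappa\eta^2|n|<1$. Conversely, every static,
asymptotically conical solution with $\delta<10\pi/7$ (that is,
$G\mu<5/28$) saturates the bound. The converse also holds for any
$\delta<2\pi$ if $\sqrt{-g_{tt}}$ varies by less than a factor
$2+\sqrt3$.}
\medskip

The boundary conditions are given in section \ref{sec:before}. Setting
$\kappa=0$ strengthens the result of \cite{AU}: in the Bogomol'nyi
limit {\it every} static F-term string is a BPS state. We reserve the
term BPS for states that preserve some supersymmetry, and our analysis
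is classical throughout.

\section{Before supergravity}\label{sec:before}

We start from the critically coupled Einstein--Higgs model for a field
$u\in\mathbb C^{N_f}$,
\begin{equation}
{\mathcal L}=\frac{R}{2\kappa}-|D_\mu u|^2-\frac14F_{\mu\nu}F^{\mu\nu}-V,
\qquad V=\half w^2,\qquad w=e(\eta^2-|u|^2),
\label{EH}
\end{equation}
with $D_\mu=\partial_\mu-ieA_\mu$, $e>0$ and mostly plus signature.
For $N_f>1$ this is the semilocal model.

By a {\it static string}, here and in the F-term model, we mean a
smooth solution that depends only on $(x_1,x_2)\in\mathbb R^2$, with
$A_t=A_z=0$ and
\begin{equation}
ds^2=-e^{2H_t}dt^2+e^{2H}dz^2+\gamma,\qquad
\gamma=e^{2\Gamma}(dx_1^2+dx_2^2),
\label{metric}
\end{equation}
and which is asymptotically conical in the following sense. Let
$r=|x|$, $0\le\delta<2\pi$ and $s=r^{1-\delta/2\pi}$, so that $s$ is
comparable to the proper distance. The scalars are bounded and, for
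some $\alpha>0$, as $r\to\infty$,
\begin{equation}
\begin{gathered}
\Gamma=-\frac{\delta}{2\pi}\ln r+O(1),\qquad
r\partial_r\Gamma\to-\frac{\delta}{2\pi},\qquad H_t,\,H\to0,\\
|\nabla H|,\ |D\phi|=O(s^{-1-\alpha}),\qquad B,\ \sqrt V=O(s^{-2}).
\end{gathered}
\label{falloff}
\end{equation}
Here $\phi$ is any of the scalars and $B$ is the magnetic field.
Components refer to an orthonormal frame of $\gamma$. The operators
$\nabla$, $\Delta$ and all integrals are those of $\gamma$, while
$\partial$ and $\Delta_0$ are Euclidean. If $K$ is the Gauss
curvature of $\gamma$, then $\int K=\delta$. The flux is quantized,
$\int B=2\pi n/e$. For $\kappa=0$ the metric is taken to be flat.

Since $T^t{}_t=T^z{}_z$, the Einstein equations give
$\nabla\cdot[e^{H_t+H}\nabla(H_t-H)]=0$, and so $H_t=H$ by the maximum
principle. With $j_i={\rm Im}(\bar u\cdot D_iu)$ and
$\E=|Du|^2+\half B^2+V$, the field equations we need are
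\begin{align}
\Delta H+2|\nabla H|^2&=\half\kappa(B^2-w^2),\label{warp}\\
K&=\kappa\E+\Delta H+|\nabla H|^2,\label{ham}\\
D_iD_iu+2\nabla H\cdot Du&=-ewu,\label{scalar}\\
\nabla B+2B\nabla H&=2e(-j_2,j_1).\label{maxwell}
\end{align}
The operators $D_\pm=D_1\pm iD_2$ satisfy
\begin{equation}
|Du|^2=|D_\pm u|^2\pm\left(eB|u|^2+\curl j\right).
\label{identity}
\end{equation}
Inserting this in (\ref{ham}) and integrating gives the familiar bound
$\delta\ge2\pi\kappa\eta^2|n|$ \cite{CG,GORS}. It is saturated when
\begin{equation}
H=0,\qquad D_\pm u=0,\qquad B=\pm w,\qquad
K=\pm\kappa\left(e\eta^2B+\curl j\right).
\label{bogo}
\end{equation}
These equations imply (\ref{scalar}), (\ref{maxwell}) and $T_{ij}=0$,
and hence all the field equations.

We will need solutions of (\ref{bogo}) with arbitrary moduli. For
$N_f=1$ multi-strings were constructed by Yang \cite{Yang95}, and the
semilocal equations appear in \cite{GORS}. We include a proof for any
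$N_f$, by the standard method of sub- and supersolutions.

Let $a=\kappa\eta^2$, $n\ge1$ and $an<1$. Take any vector $p(\zeta)$
of polynomials in $\zeta=x_1+ix_2$ whose highest degree is $n$, and
put $\Pi=|p|^2$. For a constant $\Lambda>0$, the fields
\begin{equation}
u=\eta e^{\chi/2}p,\qquad
eA=\half(\partial_2\chi\,dx_1-\partial_1\chi\,dx_2),\qquad
e^{2\Gamma}=\frac{\Lambda}{2e^2\eta^2}\,e^{a(\chi-\Pi e^\chi)}
\label{solutions}
\end{equation}
solve (\ref{bogo}) with the upper signs provided that
\begin{equation}
-\Delta_0\chi=S(\chi)\equiv\Lambda e^{a(\chi-\Pi e^\chi)}(1-\Pi e^\chi).
\label{master}
\end{equation}
Define $\chi_-=-\ln(1+\Pi)-(1+r^2)^{-1}$. Because $\ln(1+\Pi)-2n\ln r$
is smooth in $1/\zeta$ at infinity,
\[
-\Delta_0\chi_-\le C(1+r^2)^{-2},\qquad
S(\chi_-)\ge\Lambda C^{-1}(1+r^2)^{-1-an},
\]
so $\chi_-$ is a subsolution if $\Lambda\ge C^2$. This is no
restriction. The change of scale $p\to\ell^{-n}p(\ell\zeta)$,
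$\chi\to\chi(\ell\zeta)+2n\ln\ell$ multiplies $\Lambda$ by
$\ell^{2-2an}$. As $\ell\to\infty$, $p$ tends to its leading term and
$C$ stays bounded.

Now replace $S(\chi)$ by the positive part of $S(\max(\chi,\chi_-))$.
This lies between $0$ and $\Lambda\Pi^{-a}$, which is locally in $L^q$
for some $q>1$ because $an<1$. On any disc, Schauder's fixed point
theorem gives a solution with boundary value $\chi_-$. The function
$\chi-\chi_-$ is superharmonic where it is negative, and
$f=\chi+\ln\Pi$ is subharmonic where it is positive. Hence
$\chi_-\le\chi\le-\ln\Pi$, and the truncation has no effect. Interior
elliptic estimates let us enlarge the disc and extract a smooth
solution on the plane.

The two bounds give $f=O(r^{-2})$, and (\ref{master}) then gives
$\partial f=O(r^{-2})$. Therefore $B=w=O(r^{-2})$ and
\[
|Du|^2=\half\eta^2e^{f-2\Gamma}\left(|\partial f|^2+\Delta_0\ln\Pi\right)
=O(r^{-2}s^{-2}).
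\]
Thus (\ref{falloff}) holds, with $\delta=2\pi an$. Negative $n$
follows by reflection.

\section{Abelian Higgs models in $N=1$ supergravity}

With a canonical K\"ahler metric and gauge kinetic term, the scalar
potential of $N=1$ supergravity is
\begin{equation}
V=e^{\kappa\K}\Big(\sum_i|\partial_iW+\kappa W\partial_i\K|^2
-3\kappa|W|^2\Big)+\half D^2 .
\end{equation}
The D-term model of \cite{DKP} has $\K=|u|^2$, $W=0$ and $D=w$. Its
bosonic Lagrangian is (\ref{EH}).

For the F-term model we take $\phi_\pm\in\mathbb C^{N_f}$, no
Fayet--Iliopoulos term, and
\begin{equation}
\K=|\phi_0|^2+|\phi_+|^2+|\phi_-|^2+c\,(\phi_+\cdot\phi_-+{\rm c.c.}),
\qquad W=\beta\phi_0M,\qquad M=\phi_+\cdot\phi_--\half\eta^2,
\label{family}
\end{equation}
with $\beta>0$ and $-1\le c\le1$. Minimal supergravity is $c=0$. The
model (\ref{model}) is $c=-1$, $\beta^2=2e^2$; its K\"ahler potential
has a shift symmetry of a kind familiar from inflation and Higgs model
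building \cite{shift}.

The new term is the real part of a gauge invariant holomorphic
function, so it changes neither the kinetic terms nor $D$. A K\"ahler
transformation trades it for a factor $e^{\kappa c\,\phi_+\cdot\phi_-}$
in $W$. For every $c$, the limit $\kappa\to0$ is the F-term model of
\cite{AU}, with $g=2e$.

Writing $\xi=\kappa|\phi_0|^2$, we find
\begin{equation}
V=\beta^2e^{\kappa\K}\left[(1-\xi+\xi^2)|M|^2+|\phi_0|^2\Sigma\right]
+\half e^2\left(|\phi_+|^2-|\phi_-|^2\right)^2,
\label{VF}
\end{equation}
where $\Sigma=\sum_\pm|\phi_\mp+\kappa M(\bar\phi_\pm+c\phi_\mp)|^2$
does not depend on $\phi_0$. Following \cite{AU}, we rotate to the
fields
\begin{equation}
u=\frac{\phi_++\bar\phi_-}{\sqrt2},\qquad
v=\frac{\phi_+-\bar\phi_-}{\sqrt2},
\end{equation}
both of charge $e$, and extend the definition of $w$ to
$w=e(\eta^2-|u|^2+|v|^2)$. Then
\begin{equation}
\begin{gathered}
\K=|\phi_0|^2+(1+c)|u|^2+(1-c)|v|^2,\\
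M=-\frac{w}{2e}+i\,{\rm Im}(\bar u\cdot v),\qquad
|\phi_+|^2-|\phi_-|^2=2\,{\rm Re}(\bar u\cdot v).
\end{gathered}
\label{uv}
\end{equation}

\section{D-term strings}\label{sec:D}

In this section we prove the converse statement for the Lagrangian
(\ref{EH}). The F-term case will be reduced to it.

\medskip\noindent
{\it A static string of (\ref{EH}) satisfies the Bogomol'nyi equations
(\ref{bogo}) if either}
\begin{equation}
{\rm (a)}\quad \delta<\frac{10\pi}{7}\qquad\text{\it or}\qquad
{\rm (b)}\quad \sup e^H<(2+\sqrt3)\inf e^H .
\label{conditions}
\end{equation}

Put $X=\nabla H$ and $L=\Delta+2X\cdot\nabla$. Equation
(\ref{scalar}) gives
\begin{equation}
Lw=2e^2|u|^2w-2e|Du|^2 .
\label{Lw}
\end{equation}
Since $w\to0$, the maximum principle shows that $w\ge0$. By its strong
form either $w\equiv0$, which is the vacuum, or $w>0$ everywhere. We
assume the latter and define
\begin{equation}
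P=B-w,\qquad Q=B+w,\qquad P<Q .
\end{equation}
Taking the divergence of (\ref{maxwell}), using (\ref{identity}) and
subtracting (\ref{Lw}), we get
\begin{equation}
LP+(P+Q)\Delta H=2e^2|u|^2P+2e|D_+u|^2 .
\label{LP}
\end{equation}

It is enough to prove that $P\le0$. A reflection of the plane sends
$P$ to $-Q$, so the same proof gives $Q\ge0$. For $\kappa>0$, equation
(\ref{warp}) then reads
\begin{equation}
\Delta e^{2H}=\kappa e^{2H}PQ\le0 .
\label{super}
\end{equation}
A bounded superharmonic function on the plane is constant, so $H=0$
and $PQ=0$. For $\kappa=0$, $PQ=0$ follows instead from the virial
identity $\int T_{ii}=\int PQ=0$. Since $P$ and $Q$ never vanish
together, one of them vanishes identically. Then (\ref{LP}) or its
mirror image gives $D_\pm u=0$, and (\ref{bogo}) follows.

For $\kappa=0$ the inequality $P\le0$ is the maximum principle for
(\ref{LP}), and we have recovered the argument of \cite{Taubes,GORS}.
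From now on $\kappa>0$. In terms of $U=\nabla P+PX$, equations
(\ref{LP}) and (\ref{warp}) give
\begin{equation}
\nabla\cdot U+X\cdot U=\left(2e^2|u|^2-\half\kappa Q^2\right)P
+(P+2Q)|X|^2+2e|D_+u|^2 .
\label{divU}
\end{equation}
The coefficient of $P$ is negative in the core of a string, so the
maximum principle fails however small $\kappa$ is.

We will control the offending term by the curvature, whose integral is
less than $2\pi$. Indeed, (\ref{warp}) and (\ref{ham}) give
\begin{equation}
\frac4\kappa\left(K-\half\Delta H\right)=4|Du|^2+P^2+PQ+Q^2 .
\label{curv}
\end{equation}
The idea is suggested by the stability criterion of Barbosa and do
Carmo for minimal surfaces \cite{BdC}. Our use of a Bochner formula is
suggested by the convexity arguments for the first-order gravitating
vortex equations \cite{AGGP}.

One more pointwise relation is needed. By (\ref{maxwell}), the vector
$Z=\nabla Q+(P+Q)X$ has length $2e|\bar u\cdot D_-u|$. Hence
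\begin{equation}
\nabla(PQ)=QU+PZ-P(P+2Q)X,\qquad |Z|\le2\sqrt2\,e\,|u||Du| .
\label{gradPQ}
\end{equation}

Suppose that the open set $\Omega=\{P>0\}$ is not empty. On it
$0<P<Q$. We introduce a potential $\psi$ and two weights
$\sigma,\tau$, related by
\begin{equation}
\Delta\psi=\half\kappa\,e^{\sigma+\tau}PQ\,1_\Omega,\qquad
Y=e^{-\sigma-\tau}\nabla\psi ,
\label{psi}
\end{equation}
where $1_\Omega$ is the indicator function of $\Omega$. In the two
cases of (\ref{conditions}) we choose
\begin{equation}
{\rm (a)}\quad\sigma=-\tau=\half H-\tfrac35\psi,\qquad\qquad
{\rm (b)}\quad\tau=H,\quad\sigma=\half H-\tfrac14h,\quad
h=e^{2(H-\sup H)} .
\end{equation}
In both cases $\sigma+\tau$ is bounded and independent of $\psi$. The
source in (\ref{psi}) is locally Lipschitz, and its density with
respect to $d^2x$ is $O(r^{-2}s^{-2})$. We take $\psi$ to be its
logarithmic potential. This is of class $C^2$, with
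\[
\psi=\frac{m}{2\pi}\ln r+O(1),\qquad |\nabla\psi|=O(s^{-1}),\qquad
m=\int\Delta\psi .
\]

The weights have two properties. First, the metric $e^{2\sigma}\gamma$
has non-negative curvature. Using (\ref{curv}) and
$\Delta h=\kappa hPQ$,
\begin{equation}
k\equiv\frac4\kappa(K-\Delta\sigma)=4|Du|^2+P^2+PQ+Q^2+
\begin{cases}\frac65PQ\,1_\Omega&{\rm (a)}\\ hPQ&{\rm (b)}\end{cases}
\label{k}
\end{equation}
and this is non-negative everywhere, since $0<h\le1$. Second,
\begin{equation}
e^{-2\sigma},\ e^{2\tau}=O(s^{2-\alpha'})\quad\text{for some }\alpha'>0 .
\label{growth}
\end{equation}
In case (b) both functions are bounded. In case (a) we integrate
(\ref{curv}) and use $P^2+PQ+Q^2\ge3PQ$ on $\Omega$ to get
$m\le2\delta/3$. Thus $e^{-2\sigma}=e^{2\tau}=O(r^{2\delta/5\pi})$,
which grows more slowly than $s^2=r^{2-\delta/\pi}$ when
$\delta<10\pi/7$.

We now derive three relations for the finite quantity
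\begin{equation}
I=\half\kappa\int_\Omega e^{2\tau}P^2Q^2 .
\end{equation}
In the next formulae, integrals over $\Omega$ are cut off at $r=r_0$
and terms that vanish as $r_0\to\infty$ are omitted.

For the first relation, multiply (\ref{divU}) by $e^{2\tau}\max(P,0)$
and integrate by parts. Since $U=O(s^{-1-\alpha})$ by (\ref{maxwell}),
the boundary term vanishes by (\ref{falloff}) and (\ref{growth}).
Dropping the non-negative term $2eP|D_+u|^2$,
\begin{equation}
I\ge\int_\Omega e^{2\tau}\left[|U|^2+2PU\cdot(\nabla\tau-X)
+P(P+2Q)|X|^2+2e^2|u|^2P^2\right].
\label{I1}
\end{equation}

For the second, write $I=\int_\Omega e^{\tau-\sigma}PQ\,\Delta\psi$
and integrate by parts. The boundary term vanishes again, and
(\ref{gradPQ}) gives
\begin{equation}
I=-\int_\Omega e^{2\tau}\,Y\cdot\left[QU+PZ-P(P+2Q)X
+PQ\,\nabla(\tau-\sigma)\right].
\label{I2}
\end{equation}

For the third, recall that a compactly supported one-form $\theta$ on
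a surface obeys Bochner's identity
$\int(|\nabla\theta|^2+K|\theta|^2)
=\int[({\rm div}\,\theta)^2+(\curl\theta)^2]$, and that
$|\nabla\theta|^2\ge\half[({\rm div}\,\theta)^2+(\curl\theta)^2]$
pointwise. Applied to the metric $e^{2\sigma}\gamma$ and rewritten in
terms of $\gamma$, these give
\[
\int e^{-2\sigma}(K-\Delta\sigma)|\theta|^2\le
\half\int e^{-2\sigma}\left[({\rm div}\,\theta)^2+(\curl\theta)^2\right].
\]
Take $\theta=\omega\,d\psi$, where the cutoff $\omega$ falls from $1$
to $0$ between $r_1$ and $2r_1$. The error is controlled by
$\int e^{-2\sigma}|\nabla\omega|^2|\nabla\psi|^2$, which tends to zero
as $r_1\to\infty$ by (\ref{growth}). The right-hand side therefore
tends to $\half\int e^{-2\sigma}(\Delta\psi)^2=\kappa I/4$. As $k\ge0$
everywhere,
\begin{equation}
I\ge\int_\Omega e^{2\tau}k\,|Y|^2 .
\label{I3}
\end{equation}

Add (\ref{I1}) and (\ref{I3}), and subtract twice (\ref{I2}). The
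left-hand sides cancel. On the right, the terms containing $U$ and $Z$
are bounded below by
\begin{gather*}
|U|^2+2U\cdot\left[QY+P(\nabla\tau-X)\right]
\ge-\left|QY+P(\nabla\tau-X)\right|^2,\\
2e^2|u|^2P^2+2PY\cdot Z+4|Du|^2|Y|^2\ge0,
\end{gather*}
where the second line uses (\ref{gradPQ}). We are left with
$0\ge\int_\Omega e^{2\tau}{\mathcal R}$, where
\begin{equation}
\begin{split}
{\mathcal R}={}&\left(k-4|Du|^2-Q^2\right)|Y|^2
+P^2\left(|X|^2-2X\cdot Y-|\nabla\tau-X|^2\right)\\
&+2PQ\left(|X|^2-X\cdot Y-Y\cdot\nabla\sigma\right).
\end{split}
\end{equation}

In case (a), $\nabla\sigma=-\nabla\tau=\half X-\frac35Y$, and
\begin{equation}
{\mathcal R}=P(Q-P)\left(2|X|^2-3X\cdot Y+\tfrac{17}5|Y|^2\right)
+P^2\left(\tfrac34|X|^2-\tfrac{16}5X\cdot Y+\tfrac{101}{25}|Y|^2\right).
\end{equation}
Both brackets are positive definite, because $9<136/5$ and
$256/25<303/25$.

In case (b), $\nabla\tau=X$ and $\nabla\sigma=\half(1-h)X$, so
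\begin{equation}
{\mathcal R}=PQ\left(2|X|^2-(3-h)X\cdot Y+(1+h)|Y|^2\right)+P^2|X-Y|^2 .
\end{equation}
The first bracket is positive definite when $(3-h)^2<8(1+h)$. This
means $h>7-4\sqrt3=(2+\sqrt3)^{-2}$, which is ensured by condition
(b).

In either case $Y=0$ on $\Omega$. But then $\Delta\psi=0$ on $\Omega$,
contradicting (\ref{psi}). Hence $\Omega$ is empty, and the proof is
complete.

In the D-term model, equations (\ref{bogo}) are the conditions for
half of the supersymmetry to be unbroken \cite{DKP,CSV}. The last one
is the integrability condition of the gravitino equation, whose $U(1)$
connection is $\kappa(j+e\eta^2A)$. So every static D-term string that
satisfies (\ref{conditions}) is a BPS state.

\section{F-term strings}\label{sec:F}

In \cite{AU} the conditions $\phi_0=0$, $\phi_+=\bar\phi_-$ were
obtained for minima of the energy, in flat space and at critical
coupling. We first show that they follow from the second-order
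equations, for all $\beta>0$, $\kappa\ge0$ and $|c|\le1$.

We use the fact that a bounded function $\Theta\ge0$ with
$L\Theta\ge0$ is constant. To see this, multiply by
$e^{2H}\omega^2\Theta$ and integrate, obtaining
$\int e^{2H}\omega^2|\nabla\Theta|^2\le
4\int e^{2H}\Theta^2|\nabla\omega|^2$. For logarithmic cutoffs
$\omega$ the right-hand side tends to zero.

Begin with $\Theta=|\phi_0|^2$. From (\ref{VF}),
\begin{equation}
\half L|\phi_0|^2=|\nabla\phi_0|^2
+\beta^2e^{\kappa\K}(1+\xi)\left(\kappa\xi|M|^2+\Sigma\right)|\phi_0|^2\ge0 .
\end{equation}
So $\phi_0$ is constant and $\Sigma|\phi_0|^2=0$. At infinity $M\to0$,
and therefore
$\Sigma=|\phi_+|^2+|\phi_-|^2+o(1)\ge\eta^2+o(1)$. It follows that
$\phi_0=0$, and the potential becomes
\begin{equation}
V=\beta^2e^{\kappa\K}\left[\frac{w^2}{4e^2}+({\rm Im}\,\bar u\cdot v)^2\right]
+2e^2({\rm Re}\,\bar u\cdot v)^2 .
\end{equation}

Next let $\vartheta(t)=\max(1-\eta^2/t,0)$, with $\vartheta(0)=0$, and
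take
\[
\Theta=|v|^2+\int_0^{|u|^2}\vartheta(t)\,dt .
\]
Let ${\mathcal D}$ be the derivative in field space along
$(\vartheta u,v)$, with $\vartheta=\vartheta(|u|^2)$. Since
$\vartheta$ is Lipschitz and non-decreasing, the scalar equations give
\begin{equation}
L\Theta\ge2|Dv|^2+2\vartheta|Du|^2+{\mathcal D}V .
\label{LTheta}
\end{equation}
By (\ref{uv}) we have ${\mathcal D}\K\ge0$ and
${\mathcal D}(\bar u\cdot v)=(1+\vartheta)\,\bar u\cdot v$, while
\begin{equation}
w\,{\mathcal D}w=\begin{cases}2w^2&\text{if }|u|\ge\eta,\\
2e|v|^2w\ge2e^2|v|^4&\text{if }|u|\le\eta.\end{cases}
\label{wDw}
\end{equation}
Thus every contribution to the right-hand side of (\ref{LTheta}) is
non-negative. So $\Theta$ is constant and each contribution vanishes.
In particular $Dv=0$ and $w\,{\mathcal D}w=0$. If $v\ne0$, then
(\ref{wDw}) forces $w=0$ and $|u|>\eta$. In that case $Du=0$ and $B=0$,
and the solution is a vacuum. We conclude that
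\begin{equation}
\phi_0=0,\qquad\phi_+=\bar\phi_-,\qquad|u|\le\eta
\label{locus}
\end{equation}
{\it for every static F-term string other than a vacuum.}

Conversely, $V$ is stationary in $\phi_0$ and $v$ at $\phi_0=v=0$, so
this is a consistent truncation. It is the model (\ref{EH}) with the
potential replaced by
\begin{equation}
V=\frac{\beta^2}{2e^2}\,e^{\kappa(1+c)|u|^2}\;\half w^2 .
\label{Veff}
\end{equation}

We now turn to the bound. Let $\kappa>0$ and $\beta^2\ge2e^2$. The
function $e^\xi(1-\xi+\xi^2)$ has derivative $e^\xi(\xi+\xi^2)$, so it
exceeds $1$ for $\xi>0$. On the whole of field space, therefore,
\begin{equation}
V\ge\frac{\beta^2}{2e^2}\,e^\xi(1-\xi+\xi^2)\,
e^{\kappa(1+c)|u|^2+\kappa(1-c)|v|^2}\;\half w^2\ \ge\ \half w^2 .
\label{Vbound}
\end{equation}
Consider any $z$-independent initial data on a maximal slice, with the
spatial metric of (\ref{metric}) and the fall-off (\ref{falloff}).
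They need not be static. The Hamiltonian constraint is (\ref{ham})
with further non-negative terms on the right, and now
$\E=|\nabla\phi_0|^2+|Du|^2+|Dv|^2+\half B^2+V$. For $n\ge0$, apply
(\ref{identity}) with the upper sign to $u$ and with the lower sign to
$v$. This gives
\begin{equation}
\mu\ge2\pi\eta^2n+\int\left[\frac{|\nabla H|^2}{\kappa}+|\nabla\phi_0|^2
+|D_+u|^2+|D_-v|^2+\half(B-w)^2+\left(V-\half w^2\right)\right].
\label{Fbound}
\end{equation}
Together with its mirror image, this proves $\mu\ge2\pi\eta^2|n|$. For
$c=0$ and $N_f=1$ it is the bound of \cite{DR}, derived there without
assuming translation invariance.

Suppose that the bound is attained with $n>0$. Then $B=w$ is non-zero
on some open set, and on that set both inequalities in (\ref{Vbound})
are equalities. This requires
\[
\beta^2=2e^2,\qquad\phi_0=0,\qquad(1+c)|u|^2=(1-c)|v|^2=0 .
\]
A solution of $D_+u=0$ or $D_-v=0$ that vanishes on an open set
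vanishes identically, and $u\ne0$ at infinity. Hence $c=-1$, the
fields $v$ and $\phi_0$ vanish everywhere, and (\ref{bogo}) holds. So
the only member of the family (\ref{family}) with $\beta^2\ge2e^2$
that can saturate the bound is
\begin{equation}
c=-1,\qquad\beta^2=2e^2 ,
\label{limit}
\end{equation}
which is the model (\ref{model}).

At (\ref{limit}) the potential (\ref{Veff}) is exactly $\half w^2$.
The solutions (\ref{solutions}), with $\phi_+=\bar\phi_-=u/\sqrt2$ and
$\phi_0=0$, therefore solve the full supergravity equations and
saturate the bound. In the other direction, (\ref{locus}) shows that
any static string other than a vacuum is a static string of
(\ref{EH}), to which section \ref{sec:D} applies. This proves the main
result.

The obstruction of \cite{DR} is avoided because the factor
$e^{\kappa\K}$ only has to be cancelled where the string lies, at
$\phi_0=0$, $\phi_+=\bar\phi_-$. There the minimal K\"ahler potential
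coincides with the holomorphic function $2\phi_+\cdot\phi_-$.
Everywhere else the inequality (\ref{Vbound}) is sufficient.

These strings are not BPS states of the $N=1$ theory. The variation of
the neutral fermion is proportional to $\beta M\epsilon$, and $M\ne0$
on the string, so all local supersymmetry is broken, as found in
\cite{DKP}. For $\kappa=0$, on the other hand, (\ref{locus}) and
(\ref{bogo}) are the equations shown in \cite{AU} to preserve half of
the $N=2$ supersymmetry.

\section{Semilocal F-term strings: the fate of the zero mode}

For $N_f=2$, the choice $p=(\zeta,\rho)$ in (\ref{solutions}) gives a
semilocal string of size $\rho\ge0$ \cite{Hindmarsh}. The
Nielsen--Olesen string is $\rho=0$. At (\ref{limit}) all these
solutions have $\mu=2\pi\eta^2$, so the zero mode survives the
coupling to supergravity exactly.

Away from (\ref{limit}) we treat $\rho$ as a collective coordinate and
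work to first order. Write (\ref{Veff}) as
\begin{equation}
V=\half w^2(1+\varepsilon)e^{-by},\qquad y=1-\frac{|u|^2}{\eta^2},\qquad
b=(1+c)\kappa\eta^2,\qquad
1+\varepsilon=\frac{\beta^2}{2e^2}\exp b=\frac{m_s^2}{m_v^2},
\end{equation}
where $m_s$ and $m_v=\sqrt2e\eta$ are the scalar and vector masses.
Gravity produces no potential for $\rho$ when $\varepsilon=b=0$. To
first order in $\varepsilon$ and $\kappa\eta^2$, the shift of the
tension is therefore
\begin{equation}
\mu_1(\rho)=\half e^2\eta^4\int d^2x\,\left(\varepsilon y_\rho^2-by_\rho^3\right).
\label{mu1}
\end{equation}
Here $0<y_\rho(r)\le1$ is the flat-space profile. It obeys
\begin{equation}
\Delta_0\ln(1-y_\rho)=J_\rho-m_v^2y_\rho,\qquad
J_\rho=\frac{4\rho^2}{(r^2+\rho^2)^2},\qquad
m_v^2\int d^2x\,y_\rho=4\pi .
\label{profile}
\end{equation}

The profile is not known in closed form, but a comparison of enclosed
fluxes, in the spirit of \cite{Vazquez}, gives what we need: {\it if
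$C(y)$ is smooth and strictly convex on $[0,1]$, with $C(0)=0$, then
$\int d^2x\,C(y_\rho)$ is strictly decreasing in $\rho$.}

To prove this, put $\Phi_\rho(r)=m_v^2\int_0^ry_\rho\,r'dr'$ and
integrate (\ref{profile}) once:
\begin{equation}
T_\rho\equiv-\frac{ry_\rho'}{1-y_\rho}=\frac{2r^2}{r^2+\rho^2}-\Phi_\rho .
\label{T}
\end{equation}
For $\rho>0$, $T_\rho$ vanishes at $r=0$ and at infinity. At an
interior minimum with $T_\rho\le0$ we would have $y_\rho'\ge0$ and
$T_\rho''=r(J_\rho'-m_v^2y_\rho')<0$, which is impossible. So
$T_\rho>0$ and $y_\rho'<0$.

Now let $\rho_1<\rho_2$, with profiles $y_1,y_2$. The difference
$d=\Phi_1-\Phi_2$ also vanishes at both ends. At an interior minimum
we have $y_1=y_2$ and $y_1'\ge y_2'$, so $T_1\le T_2$. By (\ref{T})
this requires $d>0$. Hence $d>0$ for all $r>0$, and
\begin{equation}
\int d^2x\left[C(y_1)-C(y_2)\right]>\int d^2x\,C'(y_2)(y_1-y_2)
=-\frac{2\pi}{m_v^2}\int_0^\infty dr\,C''(y_2)\,y_2'\,d(r)\ge0 ,
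\end{equation}
as claimed. Note also that (\ref{profile}), evaluated at the maximum
of $y_\rho$, gives $y_\rho\le4/(m_v\rho)^2$. Since the flux is fixed,
$\mu_1\to0$ as $\rho\to\infty$.

Take $b>0$, which includes minimal supergravity. If $\varepsilon\le0$,
the integrand of (\ref{mu1}) is strictly concave in $y$. Then $\mu_1$
increases strictly with $\rho$, and the Nielsen--Olesen string is its
only minimum. In particular, at $m_s=m_v$ the zero mode is lifted and
the string is driven to shrink.

If $\varepsilon\ge b$, then $\mu_1>0$ for every $\rho$, and the lowest
tension is approached only as the flux spreads out. The flat-space
tuning $\beta^2=2e^2$ has $\varepsilon=b$ to this order, and belongs
to this case. For $\varepsilon\ge3b$ the integrand is strictly convex
and the decrease is monotonic.

Finally, suppose that $0<\varepsilon<b\int y_0^3/\int y_0^2$. Then
$\mu_1(0)<0$, while $\mu_1$ tends to zero from above at large $\rho$.
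A barrier separates the thin string from the dispersed flux, even
though $m_s>m_v$.

\section{Discussion}

Our conclusions are as follows.

$\bullet$ The F-term model has an exact Bogomol'nyi limit in $N=1$
supergravity. Within the family (\ref{family}) it requires a condition
on the K\"ahler potential, $c=-1$, in addition to the flat-space
condition $\beta^2=2e^2$.

$\bullet$ In this limit static F-term and D-term strings have the same
metric, gauge field and Higgs profile. The bosonic equivalence found
in \cite{AU} thus extends to supergravity, although only the D-term
strings remain supersymmetric.

$\bullet$ Under either condition in (\ref{conditions}), the first- and
second-order equations are equivalent in both models. The warp factor
is constant, the deficit angle is an integer multiple of
$2\pi\kappa\eta^2$, and there are no static string--antistring
equilibria.

$\bullet$ For all couplings considered, including minimal
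supergravity, static F-term strings have $\phi_0=0$ and
$\phi_+=\bar\phi_-$.

$\bullet$ The semilocal zero mode is exact in the Bogomol'nyi limit.
Nearby it acquires the potential (\ref{mu1}), to first order.

Some questions remain open:

-- We have not excluded static strings above the bound that have both
$10\pi/7\le\delta<2\pi$ and a warp factor varying by $2+\sqrt3$ or
more. We do not expect these constants to be optimal. Some assumption
at infinity is needed, in view of the Melvin solutions of \cite{CLV}.
We have also not proved that (\ref{master}) has only one solution for
each $p$.

-- No unbroken supersymmetry protects the tuning (\ref{limit}). Loop
corrections should generate a further potential for $\rho$, which may
compete with (\ref{mu1}).

We close with a cosmological remark. Semilocal extensions of hybrid
inflation have been proposed as a way of avoiding cosmic strings,
because at $m_s=m_v$ the magnetic flux is free to spread
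\cite{UAD,BD}. For F-term models in supergravity, equal masses do not
guarantee this. At $c=-1$ the flux can spread at no cost. With the
minimal K\"ahler potential the thin string is favoured, by a fraction
of its tension of order $G\mu$.

\end{document}
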